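\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{con}{Conjecture A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ob}{\bar\Omega}
\newcommand{\eps}{\varepsilon}

\title{Global dynamics of competition models with nonsymmetric nonlocal dispersals: when local stability implies global stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two weakly competing species with nonsymmetric nonlocal dispersal. Bai and Li classified the dynamics for one small diffusion rate, assuming a positive kernel in the coexistence case and leaving out two borderline cases. We extend the classification, under a weaker and generic condition, to arbitrary kernels and to the borderline cases. We also show that their positivity assumption cannot simply be deleted: there can be several positive steady states for all small diffusion rates. Finally, for Lotka-Volterra competitors sharing one kernel and one resource function, we determine exactly for which diffusion rates and competition coefficients local stability always implies global stability. When both coefficients are less than one, this happens only for equal diffusion rates.
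\end{abstract}

{\bf Keywords}: nonlocal dispersal, nonsymmetric kernel, weak competition, global convergence, multiple steady states

{\bf MSC (2020)}: 45G15, 45M05, 45M10, 45M20, 92D25.

\section{Introduction}
This paper concerns the long time behavior of the competition system
\begin{equation}\label{sys}
\begin{cases}
u_t=d\K[u]+uf(x,u,v)&\text{in }\Ob\times[0,\infty),\\
v_t=D\PP[v]+vg(x,u,v)&\text{in }\Ob\times[0,\infty),
\end{cases}
\end{equation}
where $\Omega\subset\R^n$, $n\ge1$, is a bounded domain, $d,D>0$, and $\K,\PP$ are nonlocal dispersal operators. The model case is weak Lotka-Volterra competition,
\begin{equation}\label{LV}
f=m_1(x)-u-cv,\qquad g=m_2(x)-bu-v,\qquad b,c>0,\quad bc<1.
\end{equation}
For random diffusion, $m_1=m_2$ and $b,c<1$, Lou \cite{Lou} proposed the following.

\begin{con}
A steady state which is locally stable is also globally asymptotically stable.
\end{con}

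He and Ni \cite{HeNi} proved the conjecture, and Bai and Li \cite{BL2} proved its analogue for symmetric kernels. It also holds for a class of advective models \cite{ZX} and for cycle-balanced patch models \cite{CSSW}. In all these works the dispersal operators are symmetric, possibly with respect to a weight. Bistability is known in stream models where the two species drift differently \cite{CLW}. For nonsymmetric kernels, the strongest result we know is that of Bai and Li \cite{BL3}, whose setting we adopt.

Let $\X=C(\Ob)$, let $\X_+$ be its nonnegative cone and $\X_{++}=\X_+\setminus\{0\}$. A function is called positive if it is positive on all of $\Ob$. Write $k*\phi(x)=\int_\Omega k(x,y)\phi(y)\,dy$ and
\[
\K[\phi]=k*\phi-a\phi,\qquad \PP[\phi]=p*\phi-\tilde a\phi,
\]
where either
\begin{itemize}
\item[\bf(D)] $a=\tilde a=1$ (lethal boundary), or
\item[\bf(N)] $a(x)=\int_\Omega k(y,x)\,dy$ and $\tilde a(x)=\int_\Omega p(y,x)\,dy$ (no flux).
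\end{itemize}
All results below cover both types. The standing assumptions are:
\begin{itemize}
\item[\bf(A0)] $k,p\in C(\R^n\times\R^n)$ are nonnegative, are positive on the diagonal, and have integral $1$ over $\R^n$ in each variable.
\item[\bf(A1)] $f,g,f_u,f_v,g_u,g_v$ are continuous on $\Ob\times[0,\infty)^2$.
\item[\bf(A2)] $f_u<0$ and $g_v<0$.
\item[\bf(A3)] $f_v<0$ and $g_u<0$.
\item[\bf(A4)] For some $M>0$, $f<0$ when $u\ge M$ and $g<0$ when $v\ge M$.
\item[\bf(A5)] $f_vg_u<f_ug_v$.
\end{itemize}
In particular, $a,\tilde a\in\X$ take values in $(0,1]$.

Steady states are understood to lie in $\X_+^2$. Apart from $(0,0)$, each of them is either positive in both components or one of the semi-trivial states $(\theta_d,0)$, $(0,\eta_D)$. Let $\lambda(\mathcal A)=\sup\{\operatorname{Re}z: z\in\sigma(\mathcal A)\}$ and
\[
\mu_d=\lambda\big(D\PP+g(\cdot,\theta_d,0)\big),\qquad \nu_d=\lambda\big(d\K+f(\cdot,0,\eta_D)\big).
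\]
The state $(\theta_d,0)$ is locally stable if $\mu_d<0$ and unstable if $\mu_d>0$, and $\nu_d$ plays the same role for $(0,\eta_D)$. \emph{Globally asymptotically stable} means Lyapunov stable in $\X_+^2$ and attracting, in the norm of $\X^2$, every solution that starts in $\X_{++}^2$.

To describe the limit $d\to0^+$, let $F(x,v)$ be the positive zero of $f(x,\cdot,v)$ if $f(x,0,v)>0$, and let $F(x,v)=0$ otherwise. Put
\[
G(x,v)=g(x,F(x,v),v),\qquad \mu_0=\lambda\big(D\PP+G(\cdot,0)\big),\qquad \nu_D^0=\max_{\Ob}f(\cdot,0,\eta_D).
\]

\begin{thmB}[\cite{BL3}]
Suppose that both semi-trivial states exist and $d$ is small.
\begin{itemize}
\item[(i)] If $\mu_0>0$, $\nu_D^0>0$ and $k>0$ on $\Ob\times\Ob$, there is a unique positive steady state, and it is globally asymptotically stable.
\item[(ii)] If $\mu_0>0>\nu_D^0$, then $(0,\eta_D)$ is globally asymptotically stable.
\item[(iii)] If $\mu_0<0$, then $(\theta_d,0)$ is globally asymptotically stable.
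\end{itemize}
\end{thmB}

Bai and Li suggested that the condition $k>0$ is only technical, and asked whether nonsymmetric dispersal can produce several positive steady states under {\bf(A5)}. The cases $\mu_0=0$ and $\nu_D^0=0$, and Conjecture A for general $d$, were also left open. We address all of these.

Let $V_0$ be the positive solution of
\begin{equation}\label{lim}
D\PP[V]+VG(x,V)=0
\end{equation}
if $\mu_0>0$, and let $V_0=0$ otherwise (see Section 3). Set
\[
U_0=F(\cdot,V_0),\qquad \gamma=f(\cdot,0,V_0),\qquad Z=\{x\in\Ob:\gamma(x)=0\}.
\]
Thus $U_0>0$ exactly where $\gamma>0$. \emph{The first main result} extends Theorem B.

\begin{thm}\label{T1}
Assume that $\eta_D$ exists and $\max f(\cdot,0,0)>0$, so that $\theta_d$ exists for small $d$. Assume also one of the following:
\begin{itemize}
\item[\bf(H1)] $k*U_0>0$ on $Z$;
\item[\bf(H2)] $\nu_D^0\le0$ and $|Z|=0$;
\item[\bf(H3)] $\mu_0<0$.
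\end{itemize}
Then for every sufficiently small $d$, exactly one of the following holds.
\begin{itemize}
\item[(i)] $\mu_d>0$, $\nu_d>0$, and there is a unique positive steady state, which is globally asymptotically stable.
\item[(ii)] $\mu_d>0\ge\nu_d$, and $(0,\eta_D)$ is globally asymptotically stable.
\item[(iii)] $\nu_d>0\ge\mu_d$, and $(\theta_d,0)$ is globally asymptotically stable.
\end{itemize}
\end{thm}

This contains Theorem B, since $\mu_d\to\mu_0$, $\nu_d\to\nu_D^0$, and {\bf(H1)} holds in cases (i) and (ii) of that theorem by Lemma \ref{Lsign}. It allows $\mu_0=0$ and $\nu_D^0=0$. Moreover, {\bf(H1)} holds for \emph{every} kernel as soon as $0$ is not a local maximum value of $\gamma$, which is the generic situation.

\begin{cor}\label{C}
In \eqref{LV} fix $k,p,D,b,m_1,m_2$ so that $\eta_D$ exists, $\max m_1>0$ and $\mu_0\ne0$. Then the conclusion of Theorem \ref{T1} holds for all but countably many $c\in(0,1/b)$.
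\end{cor}

\emph{The second main result} shows that Theorem \ref{T1} is false without an extra hypothesis.

\begin{thm}\label{T2}
Let $k$ be any kernel as in {\bf(A0)}, and let $b,c>0$ with $bc<1$.
\begin{itemize}
\item[(i)] There are $p$, $D$ and $m_1,m_2\in\X$ in \eqref{LV} such that $\mu_0>0$, $\nu_D^0=0$ and, for every small $d$, the state $(0,\eta_D)$ is locally stable although a positive steady state exists.
\item[(ii)] If $k$ vanishes on a nonempty open subset of $\Omega\times\Omega$, there are $p$, $D$ and $m_1,m_2\in\X$ such that $\mu_0>0$, $\nu_D^0>0$ and, for every small $d$, there are at least two positive steady states.
\end{itemize}
\end{thm}

For convolution kernels $k(x,y)=J(x-y)$, these theorems give the optimal replacement for the condition $k>0$: \emph{the conclusion of Theorem B(i) holds for all $p,D,f,g$ with $\mu_0,\nu_D^0>0$ if and only if $J$ vanishes on no nonempty open subset of $\Omega-\Omega$.} Indeed, if $J$ has this property, then $k*U_0>0$ on $\Ob$ whenever $U_0\not\equiv0$. If it does not, Theorem \ref{T2}(ii) applies.

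\emph{The third main result} treats all diffusion rates, in the direct analogue of Lou's setting. There is no loss in labeling the species so that $d\le D$.

\begin{thm}\label{T3}
Consider \eqref{LV} with $k=p$, $m_1=m_2=m$ and $d\le D$.
\begin{itemize}
\item[(i)] If $d=D$ or $b\ge1$, then for every $k$ and $m$ for which both semi-trivial states exist, some steady state is globally asymptotically stable.
\item[(ii)] If $d<D$ and $b<1$, there are a smooth convolution kernel $k$, positive on $\Ob\times\Ob$, and a smooth $m$ such that both semi-trivial states exist, $(\theta_d,0)$ is locally stable, and yet a positive steady state exists. If also $c<1$, there are at least two positive steady states.
\end{itemize}
\end{thm}

Thus, for nonsymmetric kernels, Conjecture A fails in every domain, for all $d\neq D$ and all $b,c\in(0,1)$, however small. We do not claim that {\bf(H1)}--{\bf(H3)} are necessary for an individual system. Also, the function $m_1$ in Theorem \ref{T2}(ii) is continuous but not Lipschitz, and we do not decide whether that particular statement holds with smooth coefficients.

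Section 2 collects basic tools, and Section 3 treats the limit $d\to0^+$. Both follow \cite{BL1,BL2,BL3}; we give proofs because we need the critical cases. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6.

\section{Preliminary}
Statements made for $d\K$ apply equally to $D\PP$. We write $\|\cdot\|_1$ for the norm of $L^1(\Omega)$, and $\phi_\pm=\max\{\pm\phi,0\}$.

\subsection{Properties of nonlocal eigenvalue problems}

\begin{lem}\label{Lpos}
{\rm(i)} If $\phi\ge0$ is bounded and measurable and $k*\phi\le C\phi$ on $\Ob$, then $\phi\ge C'\|\phi\|_1$, where $C'>0$ depends only on $k,\Omega,C$.

{\rm(ii)} There is a positive $e_k\in\X$ with $\K[e_k]\le0$.
\end{lem}

\begin{proof}
Near the diagonal of $\Ob\times\Ob$, $k$ is bounded below by a positive constant. Since $\Omega$ is connected and $\Ob$ is compact, some iterate of $\phi\mapsto k*\phi$ has a kernel bounded below by a positive constant. This gives (i). For (ii), take $e_k=1$ in case {\bf(D)}. In case {\bf(N)}, the Krein-Rutman theorem gives a positive $e_k$ with $k*e_k=rae_k$, and integration shows that $r=1$.
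\end{proof}

\begin{thm}[\cite{LCW}]
For $h\in\X$, with $\phi$ ranging over the positive functions in $\X$,
\begin{equation}\label{CW}
\lambda(d\K+h)=\sup_\phi\min_{\Ob}\frac{d\K[\phi]+h\phi}{\phi}=\inf_\phi\max_{\Ob}\frac{d\K[\phi]+h\phi}{\phi}.
\end{equation}
\end{thm}

Consequently $\lambda(d\K+h)$ is continuous and nondecreasing in $h$, and it increases strictly when a positive function is added to $h$. It vanishes if $d\K[\phi]+h\phi=0$ for some positive $\phi$. Also,
\begin{equation}\label{bounds}
\max(h-da)\le\lambda(d\K+h)\le\max h.
\end{equation}
The next lemma is a case of the reduction principle \cite{Alt}.

\begin{lem}\label{Lred}
If $d\le D$, then $\lambda(D\K+h)\le\lambda(d\K+h)$.
\end{lem}

\begin{proof}
Let $\phi$ be positive, $\vartheta=d/D$ and $\psi=\phi^\vartheta e_k^{1-\vartheta}$. The inequalities of H\"older and Young give $\K[\psi]/\psi\le\vartheta\K[\phi]/\phi+(1-\vartheta)\K[e_k]/e_k\le\vartheta\K[\phi]/\phi$. Now apply \eqref{CW}.
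\end{proof}

\subsection{Properties of single equations}
The following is a variant of \cite[Theorem 2.1]{BL2}; see also \cite{Cov}.

\begin{lem}\label{Lsingle}
Let $h\in C(\Ob\times[0,\infty))$ be locally Lipschitz and strictly decreasing in its second variable, and negative when that variable is large. Then
\begin{equation}\label{single}
d\K[\phi]+\phi h(x,\phi)=0
\end{equation}
has a positive solution in $\X$ if and only if $\lambda(d\K+h(\cdot,0))>0$, and this solution is unique. Denote it by $\Theta[h]$, and put $\Theta[h]=0$ if it does not exist. Then:
\begin{itemize}
\item[(i)] lower solutions in $\X_+$ lie below $\Theta[h]$, and positive upper solutions lie above it;
\item[(ii)] $\Theta[h+\eps]\to\Theta[h]$ in $\X$ as $\eps\to0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\phi_1\ge0$ be a lower solution and $\phi_2>0$ an upper solution. If $\max\phi_1/\phi_2>1$, then at a maximum point $\K[\phi_1]/\phi_1\le\K[\phi_2]/\phi_2$. Hence $h(x,\phi_1)\ge h(x,\phi_2)$ there, which is impossible. So $\phi_1\le\phi_2$, and uniqueness follows.

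A bounded measurable solution $\phi\ge0$ with $\|\phi\|_1>0$ is bounded away from zero by Lemma \ref{Lpos}. It is continuous, since $\phi(x)$ is the only positive root $s$ of $d\,k*\phi(x)/s-da(x)+h(x,s)=0$. Large multiples of $e_k$ are upper solutions, so monotone iteration from any lower solution in $\X_{++}$ yields a positive solution in $\X$. If $\lambda(d\K+h(\cdot,0))>0$, such a lower solution is given by a small multiple of a test function in \eqref{CW}. Conversely, a positive solution $\phi$ gives $\lambda(d\K+h(\cdot,0))>\lambda(d\K+h(\cdot,\phi))=0$. This proves everything except (ii).

If $\Theta[h]>0$, then (ii) follows because $(1\pm\delta)\Theta[h]$ are strict upper and lower solutions. If $\Theta[h]=0$, only $\eps\downarrow0$ matters. Then $\Theta[h+\eps]$ decreases to a bounded solution $\phi$ with $\|\phi\|_1=0$, so $\phi\,(h(x,\phi)-da)=0$ everywhere. Since $h(\cdot,0)\le da$ by \eqref{bounds}, we get $\phi\equiv0$. Dini's theorem completes the proof.
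\end{proof}

\subsection{Properties of monotone systems}
Write $(u_1,v_1)\le_c(u_2,v_2)$ if $u_1\le u_2$ and $v_1\ge v_2$. A pair $(u,v)\in\X_+^2$ is an \emph{upper solution} if
\[
d\K[u]+uf(x,u,v)\le0\le D\PP[v]+vg(x,u,v),
\]
and a \emph{lower solution} if both inequalities are reversed. We use the standard comparison principle (cf.\ \cite{BL2,HNS}). Solutions of \eqref{sys} in $\X_+^2$ are global and bounded and preserve $\le_c$. A component starting in $\X_{++}$ is positive for $t>0$. The orbit of an upper (lower) solution is nonincreasing (nondecreasing).

\begin{lem}\label{Lconv}
The orbit of a positive upper or lower solution converges in $\X^2$ to a steady state.
\end{lem}

\begin{proof}
By symmetry, consider an upper solution. Its orbit converges pointwise to a bounded measurable stationary solution $(\hat u,\hat v)$ with $\inf\hat v>0$. Since $u>0$ and $u_t\le0$, we have $f(x,u,v)\le da$ along the orbit, and hence in the limit. Fix $x$, and put $I=d\,k*\hat u(x)\ge0$ and $I'=D\,p*\hat v(x)>0$. Then $(s,r)=(\hat u(x),\hat v(x))$ satisfies $s\ge0$, $r>0$ and
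\[
f(x,s,r)\le da,\qquad I+s\,(f(x,s,r)-da)=0,\qquad I'/r+g(x,s,r)=D\tilde a.
\]
The first two conditions determine $s$ as a locally Lipschitz function of $r$, with $-f_v/f_u\le s'\le0$. The left side of the third then has derivative at most $g_v-g_uf_v/f_u$, which is negative by {\bf(A5)}. So $(s,r)$ is uniquely determined. Since the data are continuous in $x$ and $(\hat u,\hat v)$ is bounded, uniqueness implies that $(\hat u,\hat v)$ is continuous. Dini's theorem gives uniform convergence.
\end{proof}

\begin{thm}[cf.\ \cite{BL1,BL2,BL3}]\label{Tmono}
Suppose that both semi-trivial states exist.
\begin{itemize}
\item[(i)] If $\mu_d,\nu_d>0$, a positive steady state exists. If it is unique, it is globally asymptotically stable.
\item[(ii)] If $\mu_d>0$ and there is no positive steady state, $(0,\eta_D)$ is globally asymptotically stable.
\item[(iii)] If $\nu_d>0$ and there is no positive steady state, $(\theta_d,0)$ is globally asymptotically stable.
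\end{itemize}
\end{thm}

\begin{proof}
If $\mu_d>0$, choose a positive $\phi$ with $D\PP[\phi]+g(x,\theta_d,0)\phi\ge\mu_d\phi/2$. For a small fixed $\delta>0$ and all small $\eps>0$, the pair $E_\eps^+=((1+\delta)\theta_d,\eps\phi)$ is an upper solution. If $\nu_d>0$, there are likewise lower solutions $E_\eps^-=(\eps\psi,(1+\delta)\eta_D)$.

For the single equations, the orbits of large multiples of $e_k$ and $e_p$ decrease to $\theta_d$ and $\eta_D$, uniformly by Lemma \ref{Lsingle} and Dini's theorem. By comparison, every solution starting in $\X_{++}^2$ satisfies $\limsup_{t\to\infty}(u-\theta_d)\le0$ and $\limsup_{t\to\infty}(v-\eta_D)\le0$ uniformly. So at some time, and for small $\eps$, it lies below $E_\eps^+$ if $\mu_d>0$ and above $E_\eps^-$ if $\nu_d>0$.

In (i), the orbits of $E_\eps^\pm$ converge to steady states lying between $E_\eps^-$ and $E_\eps^+$, which are therefore positive. In (ii), the orbit of $E_\eps^+$ converges to a steady state with $v>0$, which must be $(0,\eta_D)$; as the lower orbit we use that of $(0,2\eta_D)$. Global attraction follows by squeezing. By Gronwall's inequality, the nonzero components of the two orbits never touch those of their common limit. So the order intervals spanned by these orbits are positively invariant neighborhoods in $\X_+^2$ shrinking to the limit, which proves stability. Part (iii) is symmetric to (ii).
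\end{proof}

\section{Limiting system as $d\to0^+$}
In Sections 3 and 4 we assume that $\eta_D$ exists and $\max f(\cdot,0,0)>0$. The function $F(x,\cdot)$ is locally Lipschitz, with derivative $0$ or $-f_v/f_u$ almost everywhere. Hence $G_v\le g_v-g_uf_v/f_u<0$, and Lemma \ref{Lsingle} applies to \eqref{lim}. In its notation, $V_0=\Theta[G]$.

\begin{lem}\label{Lsign}
If $\nu_D^0\le0$, then $\mu_0>0$, $(U_0,V_0)=(0,\eta_D)$ and $\max\gamma=\nu_D^0$. If $\nu_D^0>0$, then $U_0\not\equiv0$.
\end{lem}

\begin{proof}
If $\nu_D^0\le0$, then $F(\cdot,\eta_D)=0$, so $\eta_D$ solves \eqref{lim}. In general $V_0\le\eta_D$, since $G(x,v)\le g(x,0,v)$. Therefore $\max\gamma\ge\nu_D^0$.
\end{proof}

The next result is essentially in \cite{BL3} when $\mu_0>0$. We need it for every value of $\mu_0$.

\begin{thm}\label{Tlim}
As $d\to0^+$, we have $\theta_d\to F(\cdot,0)$ in $\X$, $\mu_d\to\mu_0$ and $\nu_d\to\nu_D^0$. Positive steady states along any sequence $d\to0^+$ converge in $\X^2$ to $(U_0,V_0)$.
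\end{thm}

\begin{proof}
By Lemma \ref{Lsingle}(i), all steady states are bounded by $(Ce_k,Ce_p)$, with $C$ independent of $d$. Fix $c_0>0$ such that $f_u\le-c_0$ on a box containing their values and those of $F$. If $(u,v)$ is a steady state with $u>0$, then
\begin{equation}\label{ueq}
f(x,u,v)=da-d\,\frac{k*u}{u}.
\end{equation}
Where $u<F=F(x,v)$, this gives $c_0(F-u)\le d$. Where $u>F$, it gives $c_0(u-F)^2\le c_0u(u-F)\le d\,k*u$. Hence $|u-F(x,v)|\le C\sqrt d$. Taking $v=0$ gives the limits of $\theta_d$ and $\mu_d$. The limit of $\nu_d$ follows from \eqref{bounds}.

If $v>0$, then $|g(x,u,v)-G(x,v)|\le C\sqrt d$, so $\Theta[G-C\sqrt d]\le v\le\Theta[G+C\sqrt d]$. By Lemma \ref{Lsingle}(ii), $v\to V_0$, and then $u\to U_0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}
Given two pairs $(u,v)$ and $(u^*,v^*)$, put $w=u^*-u$ and $z=v-v^*$. Then
\begin{equation}\label{diff}
\begin{aligned}
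f(x,u^*,v^*)-f(x,u,v)&=-Aw+Bz,\\
g(x,u^*,v^*)-g(x,u,v)&=-A'w+B'z,
\end{aligned}
\end{equation}
where $A,B,A',B'$ are the averages of $-f_u,-f_v,-g_u,-g_v$ over the segment joining the pairs. These are bounded above and below by positive constants. If both pairs tend to $(U_0,V_0)$, then {\bf(A5)} gives
\begin{equation}\label{det}
AB'-A'B\ge c_1>0\qquad\text{for small }d.
\end{equation}
All constants in this section are independent of $d$. We begin with the exclusion case.

\begin{lem}\label{LH2}
Under {\bf(H2)}, there is no positive steady state for small $d$.
\end{lem}

\begin{proof}
Suppose that positive steady states $(u,v)$ exist along a sequence $d\to0$. They converge to $(0,\eta_D)$, so $s:=\|u\|_1\to0$. Apply \eqref{diff} with $(0,\eta_D)$ as the first pair and $(u,v)$ as the second, so that $w=u$ and $z=\eta_D-v$. Subtracting the equations of $\eta_D$ and $v$ gives
\[
\Big(D\frac{p*\eta_D}{\eta_D}+B'v\Big)z=D\,p*z+A'vu.
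\]
After division by the bracket, this reads $z=Qz+\zeta$, where $Q$ is a positive integral operator and $0\le\zeta\le(A'/B')u$. Since $v\to\eta_D>0$, we have $Q\eta_D\le(1-\delta)\eta_D$ for a fixed $\delta>0$. Also $Q\zeta\le Cs\,\eta_D$. Hence
\[
z=\sum_{j\ge0}Q^j\zeta\le\frac{A'}{B'}u+Cs.
\]
By \eqref{det}, $f(x,u,v)=\gamma-Au+Bz\le\gamma-c_2u+Cs$ with $c_2>0$. Since $\gamma\le0$, \eqref{ueq} gives
\begin{equation}\label{H2key}
u\,(da+|\gamma|+c_2u-Cs)\le d\,k*u\le Cds.
\end{equation}

It follows that $u\le C(s+d)$ everywhere, and that $u(x)=O(ds)=o(s+d)$ at each fixed $x\notin Z$. Since $|Z|=0$, dominated convergence gives $s=o(s+d)$, that is, $s=o(d)$. Returning to \eqref{H2key}, we find
\[
\frac us\le\frac{Cd}{da/2+|\gamma|}.
\]
The right side is bounded and tends to $0$ almost everywhere, while the left side has integral $1$. This is a contradiction.
\end{proof}

\begin{lem}\label{LH1}
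Under {\bf(H1)}, for small $d$ there is at most one positive steady state, and there is none if $\mu_d\le0$.
\end{lem}

\begin{proof}
Suppose not. Then along a sequence $d\to0$ there is a positive steady state $(u,v)$ together with a different steady state $(u^*,v^*)$, and one of the following holds:
\begin{itemize}
\item[(a)] $(u^*,v^*)$ is positive;
\item[(b)] $(u^*,v^*)=(\theta_d,0)$ and $\mu_d\le0$.
\end{itemize}
In case (b) we have $\mu_0\le0$, so $V_0=0$. Thus in both cases the two pairs tend to $(U_0,V_0)$. By Lemma \ref{Lsingle}, $v\not\equiv v^*$. Exchanging the pairs in case (a) if necessary, we may assume that $t:=\max z/v>0$.

\emph{Step 1.} We show that
\[
\rho:=d\Big(d\frac{k*u}{u}+c_0u\Big)^{-1}\to0\quad\text{uniformly.}
\]
A quantity of this type is estimated in \cite{BL3} by means of $k>0$. We combine that estimate with a second one. By \eqref{ueq}, $d/\rho$ converges uniformly to $c_0U_0+\gamma_-$, which is positive off $Z$. By {\bf(H1)} and compactness, $\max\{c_0U_0+\gamma_-,\,k*U_0\}\ge2\delta$ for some $\delta>0$. So for small $d$, at each point either $d/\rho\ge\delta$ or $k*u\ge\delta$. In the latter case $d/\rho\ge2\sqrt{c_0d\delta}$. Hence $\rho=O(\sqrt d)$.

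\emph{Step 2.} Subtracting the equations of $u$ and $u^*$ and using \eqref{ueq} gives
\[
\Big(d\frac{k*u}{u}+Au^*\Big)w=d\,k*w+Bu^*z.
\]
Where $w>0$ we have $Au^*\ge c_0u$. Therefore
\[
w_+\le\frac BA\,tv+\rho\,k*w_+.
\]
Integrating and using Step 1, we get $\|w_+\|_1\le Ct\|v\|_1$. The equation of $v$ gives $p*v\le Cv$, so $\|v\|_1\le C\min v$ by Lemma \ref{Lpos}. Consequently, uniformly on $\Ob$,
\[
w\le\Big(\frac BA+o(1)\Big)tv.
\]

\emph{Step 3.} At every point where $z=tv$, Step 2 and \eqref{det} give, for small $d$,
\begin{equation}\label{gain}
g(x,u^*,v^*)-g(x,u,v)\ge\Big(B'-\frac{A'B}{A}-o(1)\Big)tv>0.
\end{equation}
In case (a), such a point is a minimum point of $v^*/v$. There $\PP[v^*]/v^*\ge\PP[v]/v$, and hence $g(x,u^*,v^*)\le g(x,u,v)$. This contradicts \eqref{gain}. In case (b), $t=1$ and \eqref{gain} holds everywhere. Then $\mu_d>\lambda(D\PP+g(\cdot,u,v))=0$, again a contradiction.
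\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
First let $\nu_D^0\le0$. By Lemma \ref{Lsign}, {\bf(H3)} fails and {\bf(H1)} means that $Z=\emptyset$. So {\bf(H2)} holds. For small $d$ we have $\mu_d>0$, and $\nu_d\le0$ by \eqref{bounds}. Lemma \ref{LH2} and Theorem \ref{Tmono}(ii) give alternative (ii).

Now let $\nu_D^0>0$, so that $\nu_d>0$ for small $d$. Under {\bf(H1)}, Lemma \ref{LH1} and Theorem \ref{Tmono} give (i) if $\mu_d>0$ and (iii) if $\mu_d\le0$. Under {\bf(H3)}, we have $\mu_d<0$ for small $d$ and $V_0=0$. Positive steady states along a sequence $d\to0$ would give $0=\lambda(D\PP+g(\cdot,u,v))\to\mu_0<0$. So there are none for small $d$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Here $G=m_2-b(m_1-cv)_+-v$, so $\mu_0$ does not depend on $c$. If $\mu_0<0$, then {\bf(H3)} holds. If $\mu_0>0$, then $V_0$ is positive, and it is nondecreasing in $c$ by Lemma \ref{Lsingle}(i). So $\gamma=m_1-cV_0$ is strictly decreasing in $c$ at every point.

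Suppose that {\bf(H1)} fails at $x\in Z$. Since $k(x,x)>0$, we have $\gamma\le0$ near $x$. Hence the maximum of $\gamma$ over the intersection of $\Ob$ with some closed ball of rational center and radius is $0$. For each such ball, this happens for at most one $c$.
\end{proof}

\section{Proof of Theorem \ref{T2}}
We make $\gamma$ vanish on a small ball that receives no direct inflow from $\{U_0>0\}$. In one part of this ball, $u$ depresses $v$. The dispersal of $v$ transmits the depression, amplified, to another part, where it helps $u$ to grow. We first check that the normalization in {\bf(A0)} is no obstacle.

\begin{lem}\label{Lext}
If $q\in C(\Ob\times\Ob)$ is positive and $D$ is large, then $q/D$ extends to a kernel satisfying {\bf(A0)}.
\end{lem}

\begin{proof}
Extend $q$ to a bounded nonnegative continuous function. Take $\chi\in C_c(\R^n;[0,1])$ with $\{\chi=1\}=\Ob$, and put $p_0=q(x,y)\chi(x)\chi(y)/D$. For large $D$, the functions $\alpha(x)=\chi(x)-\int p_0(x,y)\,dy$ and $\alpha'(y)=\chi(y)-\int p_0(x,y)\,dx$ are nonnegative. They have the same integral $I$.

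Choose a probability density $\beta\in C_c(\R^n)$ supported away from $\operatorname{supp}\chi$, with $I\beta<1$. Then $1-\chi-I\beta$ is nonnegative and vanishes exactly on $\Ob$. Write it as a locally finite sum of nonzero functions $0\le\omega_j\in C_c(\R^n)$. The required kernel is
\[
p(x,y)=p_0(x,y)+\alpha(x)\beta(y)+\beta(x)\alpha'(y)+\sum_j\frac{\omega_j(x)\omega_j(y)}{\int\omega_j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1. The data.} Let $a_0=\min a$ and $k_1=\max_{\Ob\times\Ob}k$. Fix an open ball $O_1\subset\Omega$. In case (ii), choose it together with an open ball $O_2\subset\Omega$ so that $k=0$ on $O_1\times O_2$; these balls are disjoint by {\bf(A0)}. Take a closed ball $S\subset O_1$ so small that $k\ge k_0>0$ on $S\times S$ and $8k_1|S|\le a_0$.

Let $\chi_1,\chi_2\ge0$ be continuous, with maximum $1$ and with disjoint supports in $S$. Choose $\kappa\in(0,1]$ with $2\kappa\le k_0\int\chi_1$, and set
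\begin{gather*}
\pi_0=\frac{\chi_2}{\int\chi_2},\qquad \sigma=\kappa\int\pi_0\chi_2\in(0,1],\qquad \pi=\Big(1-\frac\sigma6\Big)\pi_0+\frac{\sigma}{6|\Omega|},\\
s_1=\frac{b\sigma}8,\qquad N=\max\Big\{1,\frac2{cs_1}\Big\},\qquad s_2=\frac{a_0}{2cN}.
\end{gather*}
Choose $V\in\X$ with $1\le V\le N$, $V=N$ on $\operatorname{supp}\chi_1$ and $V=1$ on $\operatorname{supp}\chi_2$. Then choose $\beta\in(0,a_0/2)$ with
\begin{equation}\label{beta}
b\beta\Big(\frac2{a_0}+\frac1{k_1|\Omega|}\Big)\le s_2.
\end{equation}

In case (i), let $\gamma=-\operatorname{dist}(\cdot,S)^{1/2}$. In case (ii), let $B_r$ be a ball of small radius $r$ concentric with $O_2$, and let
\[
\gamma=\operatorname{dist}(\cdot,\partial B_r)^{1/2}\ \text{ in }B_r,\qquad \gamma=-\operatorname{dist}(\cdot,S\cup B_r)^{1/2}\ \text{ elsewhere.}
\]
In both cases $\gamma=k*\gamma_+=0$ on $S$, and $I=\int_{\Omega\setminus S}|\gamma|^{-1}$ is finite. In case (ii), $I$ stays bounded and $\|\gamma_+\|_1\to0$ as $r\to0$. So we may assume that
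\begin{equation}\label{rsmall}
4k_1^2I\|\gamma_+\|_1\le\beta,\qquad 2bk_1\|\gamma_+\|_1\le a_0.
\end{equation}
Finally, using Lemma \ref{Lext}, choose $D$ and $p$ with $Dp(x,y)=V(x)^2\pi(y)/V(y)$ on $\Ob\times\Ob$, and put
\[
m_1=\gamma+cV,\qquad m_2=V+b\gamma_+-D\PP[V]/V.
\]
None of these choices depends on $d$.

The function $V$ solves \eqref{lim}. So $\mu_0>0$, $V_0=V$, $U_0=\gamma_+$, and $\gamma$ has its earlier meaning. The state $\eta_D$ exists because $V$ is a lower solution of its equation, and $m_1>0$ on $S$. By Lemma \ref{Lsign}, $\nu_D^0=0$ in case (i) and $\nu_D^0>0$ in case (ii).

For $w\in\X$ and a constant $s>0$, consider the pair
\[
u=\gamma_++w,\qquad v=(1-ds)V-\frac b2w.
\]
Put $\omega=1-bc/2\in(1/2,1)$. Since $D\PP[v]+vg=V^2\int_\Omega\pi v/V-v(v+bw)$, the right sides of \eqref{sys} at this pair are
\begin{align*}
R_1&=d\,k*u-uE,\qquad\text{where }E=da+\gamma_-+\omega w-cdsV,\\
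R_2&=V^2\Big[ds(1-ds)-\frac b2\int_\Omega\frac{\pi w}V\Big]+\frac{b^2w^2}4.
\end{align*}
From now on $d$ is small.

\emph{Step 2. A lower solution.} Take $s=s_1$ and
\[
u=\underline u:=(\gamma-2d)_++d(\chi_1+\kappa\chi_2).
\]
Then $|w|\le2d$ and $v>0$. Moreover, $\int\pi w/V\ge d\,[(1-\sigma/6)\sigma-\sigma/3]\ge d\sigma/2$. Hence $R_2\le-ds_1V^2+b^2d^2<0$. We check $R_1\ge0$ by cases.
\begin{itemize}
\item Where $\gamma>2d$, we have $w=-2d$, so $E\le d-2\omega d<0$.
\item Where $\chi_1>0$, we have $E\le2d-cds_1N\le0$.
\item Where $\chi_2>0$, we have $uE\le2\kappa d^2\le d^2k_0\int\chi_1\le d\,k*u$.
\item Elsewhere $u=0$.
\end{itemize}
So this pair is a lower solution in $\X_{++}^2$.

\emph{Step 3. An upper solution.} Take $s=s_2$ and $u=\bar u:=\gamma_++w$, where
\[
w=\frac{2d\,(k*\gamma_++\beta d)}{da_0+|\gamma|}.
\]
By \eqref{rsmall}, $bw/2\le1/2+O(d)$, so $v>0$. On $S$ we have $w=2\beta d/a_0$. Therefore
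\begin{equation}\label{wL1}
k_1\|w\|_1\le\frac{\beta d}4+2k_1Id\,(k_1\|\gamma_+\|_1+\beta d)\le\beta d.
\end{equation}
Since $E\ge da_0/2+\gamma_-+w/2$,
\[
uE\ge\tfrac12w\,(da_0+|\gamma|)=d\,(k*\gamma_++\beta d)\ge d\,k*u.
\]
Thus $R_1\le0$. By \eqref{wL1} and \eqref{beta}, $\int\pi w/V\le2\beta d/a_0+\|w\|_1/|\Omega|\le ds_2/b$. Thus $R_2\ge0$, and this pair is an upper solution in $\X_{++}^2$.

\emph{Step 4. Conclusion.} Along the orbit of the first pair, $u\ge\underline u$. Along the orbit of the second, $u\le\bar u$. At a point where $\chi_1=1$ we have $\bar u=2\beta d/a_0<d=\underline u$. So no steady state attracts both orbits.

In case (ii), $\mu_d,\nu_d>0$, and Theorem \ref{Tmono}(i) gives at least two positive steady states. In case (i), $\mu_d>0$, and Theorem \ref{Tmono}(ii) gives a positive steady state. In that case the function $w$ of Step 3 satisfies $d\K[w]+\gamma w\le\beta d^2-2\beta d^2<0$. Hence $\nu_d=\lambda(d\K+\gamma)<0$.
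\end{proof}

\section{Proof of Theorem \ref{T3}}
In this section $k=p$ and $m_1=m_2=m$. Note first that, by Lemma \ref{Lred},
\begin{equation}\label{nupos}
\nu_d=\lambda(d\K+m-c\eta_D)>\lambda(D\K+m-\eta_D)=0\qquad\text{if }c<1\text{ and }d\le D.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
If $b\ge1$, then $c<1$, and a positive steady state would give
\[
0=\lambda(D\K+m-bu-v)<\lambda(d\K+m-u-cv)=0.
\]
So $(\theta_d,0)$ is globally asymptotically stable by \eqref{nupos} and Theorem \ref{Tmono}. The case $d=D$, $c\ge1$ is symmetric.

There remains the case $d=D$ and $b,c<1$, in which $\mu_d,\nu_d>0$. Let $(u,v)$ be a positive steady state. At a maximum point of $u/v$ we have $\K[u]/u\le\K[v]/v$, that is, $(1-b)u\le(1-c)v$. At a minimum point the reverse inequality holds. Hence $(1-b)u\equiv(1-c)v$, and $u+cv=\theta_d$ by Lemma \ref{Lsingle}. This determines $(u,v)$, and Theorem \ref{Tmono}(i) applies.
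\end{proof}

From now on $d<D$ and $b<1$. We reduce part (ii) to three relations that do not involve $m$. They describe a backward bifurcation from $(\theta_d,0)$.

\begin{lem}\label{Lcrit}
Suppose that $u,\phi,w,\psi\in\X$, with $u$ and $\phi$ positive, satisfy
\begin{gather}
d\frac{\K[u]}u-D\frac{\K[\phi]}\phi=(1-b)u,\label{c0}\\
L_1:=d\Big(w\frac{k*u}u-k*w\Big)+u(w-c\phi)<0,\label{c1}\\
L_2:=D\Big(k*\psi-\psi\frac{k*\phi}\phi\Big)+\phi(bw-\phi)>0.\label{c2}
\end{gather}
Then for some $m\in\X$ the steady states have the properties stated in Theorem \ref{T3}(ii). If $k$ and $\phi$ are smooth, so is $m$.
\end{lem}

\begin{proof}
By \eqref{c0} and Lemma \ref{Lsingle}, for small $\eps>0$ the equation
\[
d\K[U]+U\Big(-D\frac{\K[\phi]}\phi+(1-c)\eps\phi-(1-b)U\Big)=0
\]
has a positive solution $u_\eps$, and $u_\eps\to u$ as $\eps\to0$. Put
\[
m=-D\frac{\K[\phi]}\phi+bu_\eps+\eps\phi.
\]
Then $(u_\eps,\eps\phi)$ is a positive steady state. Its components are lower solutions of the single equations, so $\theta_d$ and $\eta_D$ exist. If $k$ and $\phi$ are smooth, then $u_\eps$ is a simple root of a quadratic with smooth coefficients, so $m$ is smooth.

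For $\tau=\pm\eps$, let $\hat u=u_\eps-\tau w$, $\hat\phi=\phi+\tau\psi$ and $\hat v=(\eps+\tau)\hat\phi$. Since $\hat v=\eps\phi+\tau\phi+O(\eps^2)$, expansion gives, uniformly as $\eps\to0$,
\begin{align*}
d\K[\hat u]+\hat u(m-\hat u-c\hat v)&=\tau\,(L_1+o(1)),\\
D\K[\hat\phi]+\hat\phi(m-b\hat u-\hat v)&=\tau\,(L_2+o(1)).
\end{align*}
Fix a small $\eps$. For $\tau=-\eps$ we have $\hat v=0$. The first line shows that $\hat u\le\theta_d$. The second then gives $D\K[\hat\phi]+(m-b\theta_d)\hat\phi<0$, so $\mu_d<0$.

For $\tau=\eps$, the pair $(\hat u,\hat v)$ is a positive upper solution with $\eps\phi<\hat v\le\eta_D$. By Lemma \ref{Lconv}, its orbit converges to a steady state with $v>\eps\phi$. If $c<1$, then by \eqref{nupos} this orbit lies above one of the positive lower solutions in the proof of Theorem \ref{Tmono}. So its limit is a second positive steady state.
\end{proof}

We next solve \eqref{c0}--\eqref{c2} on a directed cycle of four patches. Indices are taken modulo $4$.

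\begin{lem}\label{Lpatch}
Replace $\X$ by $\R^4$, with $(k*\phi)_i=l_i\phi_{i-1}$ and $a=1$. There are arbitrarily small $l_1,\dots,l_4>0$ for which \eqref{c0}--\eqref{c2} have a solution with $u$ and $\phi$ positive.
\end{lem}

\begin{proof}
Let $\Delta=D-d$. For small $t>0$, set
\[
P=(t,\,t^{13},\,t^7,\,t^8),\qquad Q=\big(t^{10},\,\Delta,\,\Delta,\,(D/d)^4\Delta^{-2}t^{19}\big).
\]
Define
\[
u_i=\frac{\Delta+P_i-Q_i}{1-b},\qquad l_i=\frac{P_iu_i}{d\,u_{i-1}},\qquad \phi_1=1,\qquad \phi_i=\frac{Dl_i}{Q_i}\phi_{i-1}.
\]
The last recursion is consistent around the cycle because $\prod Q_i=(D/d)^4\prod P_i$. We have $d(k*u)_i/u_i=P_i$ and $D(k*\phi)_i/\phi_i=Q_i$, so \eqref{c0} holds. Let $\asymp$ denote componentwise comparability up to positive constants independent of $t$. Then
\[
u\asymp(1,t^{13},t^7,1),\qquad l\asymp(t,t^{26},t,t),\qquad \phi\asymp(1,t^{26},t^{27},t^9).
\]

Put $w_i=u_iy_i$, where $y_1=c/(P_1+u_1)$ and $y_i=P_iy_{i-1}/(P_i+u_i)$ for $i=2,3,4$. Then $y\asymp(1,1,1,t^8)$, and for every $i$,
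\[
(L_1)_i=u_i\big[(P_i+u_i)y_i-P_iy_{i-1}-c\phi_i\big]<0.
\]
Since $w_4/Q_4\asymp t^{-11}$ while $\sum\phi_i/Q_i\asymp t^{-10}$, for small $t$ we have
\[
\Lambda:=\frac14\sum_i\frac{bw_i-\phi_i}{Q_i}>0.
\]
By the definition of $\Lambda$, there is $\zeta\in\R^4$ with $\zeta_{i-1}-\zeta_i+(bw_i-\phi_i)/Q_i=\Lambda$ for all $i$. With $\psi_i=\phi_i\zeta_i$, we obtain $(L_2)_i=Q_i\phi_i\Lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
\emph{Step 1. The kernel.} Fix $l_i$ as in Lemma \ref{Lpatch}, with $3^n\sum l_i<1$. Choose $x_0$ and $\xi\ne0$ with $B(x_0,15|\xi|)\subset\Omega$, and let $r=|\xi|/8$. Put
\[
(x_1,x_2,x_3,x_4)=(x_0,\ x_0+\xi,\ x_0+4\xi,\ x_0+6\xi),\qquad \Omega_i=B(x_i,r).
\]
The differences $x_i-x_j$, $i\ne j$, are the twelve distinct vectors $\pm\xi,\dots,\pm6\xi$. Choose a smooth probability density $J_0$ that equals $l_i/|\Omega_1|$ on $B(x_i-x_{i-1},2r)$ for each $i$. We require it to be supported in the four balls $B(x_i-x_{i-1},3r)$ and in $B(7\xi,3r)$, which carries the remaining mass. For $x\in\Omega_i$ we then have
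\[
\int_{\Omega_j}J_0(x-y)\,dy=\begin{cases}l_i,&j=i-1,\\0,&\text{otherwise,}\end{cases}\qquad \int_\Omega J_0(y-x)\,dy=1.
\]
Let $J_1$ be a smooth probability density equal to a positive constant on $\Ob-\Ob$, and put
\[
k(x,y)=(1-\delta)J_0(x-y)+\delta J_1(x-y),\qquad \delta\in(0,1).
\]
This kernel satisfies {\bf(A0)} and is positive on $\Ob\times\Ob$.

Consider step functions that are constant on each $\Omega_i$ and vanish off $\Omega_*=\bigcup\Omega_i$. For both types {\bf(D)} and {\bf(N)}, the action of $k*$ and of $a$ on them, restricted to $\Omega_*$, is an $O(\delta)$ perturbation of that in Lemma \ref{Lpatch}. Keep the vectors $\phi,w,\psi$ of that lemma. The multiples $(1\pm\eps)u$ are strict upper and lower solutions of the logistic system \eqref{c0}. So for small $\delta$ the perturbed system has a solution close to $u$, and the strict inequalities \eqref{c1}, \eqref{c2} persist.

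Fix such a $\delta$. We obtain step functions $u_0,\phi_0,w_0,\psi_0$ that satisfy \eqref{c0}--\eqref{c2} on $\Omega_*$. Choose positive $h_1,h_2\in\X$ such that $L_1=-h_1$ and $L_2=h_2$ on $\Omega_*$.

\emph{Step 2. Continuous solutions of \eqref{c0}.} Write $\varphi_j\to\varphi$ for uniformly bounded, almost everywhere convergence. It implies uniform convergence of $k*\varphi_j$. Choose smooth positive functions $\phi_j\to\phi_0$. For $j\ge0$ and $\tau>0$, let $u_j^\tau(x)$ be the nonnegative root $s$ of
\[
s\,\big[D\,k*\phi_j-(D-d)a\phi_j+(1-b)\phi_js\big]=\tau d\,\phi_j\,k*u_0.
\]
Since $k*\phi_0$ and $k*u_0$ are positive on $\Ob$, this root is unique and depends continuously on the coefficients, also where $\phi_0=0$. Hence $u_j^\tau\to u_0^\tau$. Moreover, $u_0^\tau=0$ off $\Omega_*$, $u_0^1=u_0$ by \eqref{c0}, and $u_0^\tau/\tau$ is strictly decreasing in $\tau$ on $\Omega_*$.

For fixed $\tau>1$ and large $j$, it follows that
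\[
d\K[u_j^\tau]+u_j^\tau\Big(-D\frac{\K[\phi_j]}{\phi_j}-(1-b)u_j^\tau\Big)=d\,(k*u_j^\tau-\tau\,k*u_0)<0.
\]
For fixed $\tau<1$, the inequality is reversed. By Lemma \ref{Lsingle}, for large $j$ equation \eqref{c0} with $\phi=\phi_j$ has a positive solution $u_j\in\X$ lying between these lower and upper solutions. Letting $j\to\infty$ and then $\tau\to1$ shows that $u_j\to u_0$.

\emph{Step 3. The inequalities.} Define the continuous functions
\[
w_j=\frac{d\,k*w_0+cu_j\phi_j-h_1}{d\,(k*u_j)/u_j+u_j},\qquad
\psi_j=\phi_j\,\frac{D\,k*\psi_0+\phi_j(bw_j-\phi_j)-h_2}{D\,k*\phi_j}.
\]
Both denominators are bounded away from zero, and the first tends to infinity almost everywhere off $\Omega_*$. By the choice of $h_1$ and $h_2$, we get $w_j\to w_0$ and $\psi_j\to\psi_0$. For the quadruple $(u_j,\phi_j,w_j,\psi_j)$,
\[
L_1=-h_1+d\,k*(w_0-w_j),\qquad L_2=h_2+D\,k*(\psi_j-\psi_0).
\]
Hence \eqref{c1} and \eqref{c2} hold on $\Ob$ for large $j$, and Lemma \ref{Lcrit} completes the proof.
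\end{proof}

\end{document}
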